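\documentclass{llncs}
\usepackage{amsmath,amssymb,xspace,enumitem}
\newcommand{\mingreedy}{\textsc{MinGreedy}\xspace}
\newcommand{\karpsipser}{\textsc{KarpSipser}\xspace}
\newcommand{\inlineheading}[1]{\smallskip\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tO}{\widetilde O}

\title{Average Case Optimality of\\ Minimum Degree Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\mingreedy repeatedly matches a node of minimum degree with a random neighbor. We prove that on random $r$-regular graphs, $r\ge3$, and on $G(n,c/n)$, $c>e$, it falls short of a maximum matching by $\Theta(n^{1/5})$ edges in expectation, and we identify the limit law of the loss. Among these models, even a loss of $o(n)$ seems to have been known only for cubic graphs.

We also prove a matching lower bound. On random regular graphs, $\Omega(n^{1/5})$ edges are lost by every greedy algorithm that commits to a node before seeing its neighbors, even if it knows all current degrees and has unlimited computing power. On random cubic graphs \mingreedy is optimal in this class, including the leading constant.
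\\[.4\baselineskip]
{\bf Keywords:} matching, greedy, random graph, lower bound, limit law.
\end{abstract}

\section{Introduction}

The \textbf{Maximum Cardinality Matching} Problem asks for a largest set $M^*$ of pairwise disjoint edges. Greedy heuristics run in linear time and in practice return a matching $M$ whose \emph{loss}
\[ L=|M^*|-|M| \]
is tiny. We determine how small the loss of greedy matching is on sparse random graphs.

\inlineheading{\mingreedy.}
Tinhofer's \mingreedy \cite{Tin84} selects a node of minimum non-zero degree, matches it with a random neighbor, deletes both nodes, and repeats. It loses very few edges in experiments on random graphs \cite{Tin84,Mag97}. On cubic graphs with $10^6$ nodes, about ten nodes stay unmatched \cite{FRS95}.

Worst case analysis does not explain this. Besser \cite{Bes14} proved that with adversarial tie breaking the approximation ratio for maximum degree $\Delta$ is $\frac{\Delta-1}{2\Delta-3}$. For unbounded degrees, random tie breaking does not beat $\frac12$ either \cite{BP17}. The main average case result is due to Frieze, Radcliffe and Suen \cite{FRS95}: on random cubic graphs the expected number of unmatched nodes is $\Omega(n^{1/5})$ and $O(n^{1/5}\log n)$. We know of no earlier proof that the loss is $o(n)$ on random $r$-regular graphs for any $r\ge4$, or on $G(n,c/n)$ for any $c>e$.

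\inlineheading{\karpsipser.}
More is known about the simpler \karpsipser algorithm, which picks an edge at a degree-1 node if possible and a random edge otherwise. It is asymptotically optimal on $G(n,c/n)$ \cite{KS81}. For $c>e$ its second phase leaves $n^{1/5}$ nodes unmatched, up to polylogarithmic factors \cite{AFP98}. Bohman and Frieze \cite{BF11} proved asymptotic optimality for log-concave degree sequences. A variant that contracts degree-2 nodes loses only $O(\log n)$ edges on random regular graphs \cite{AF21}. It is not greedy in our sense, since a contraction postpones a decision.

\inlineheading{Inapproximability.}
Besser \cite{Bes14} also showed that no deterministic greedy adaptive priority algorithm in the vertex model \cite{BNR03,DI09} has a better worst case ratio than \mingreedy. We ask whether \mingreedy is optimal on random inputs too, and compare it with the following class.

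A \emph{node-first algorithm} always knows the names and current degrees of all nodes, and all edges deleted so far. From this information and from random bits it selects a non-isolated node $u$, by any rule. It is then shown the neighbors of $u$ and matches $u$ with one of them, again by any rule. The class contains \mingreedy, \karpsipser, the random edge algorithm (select $u$ in proportion to its degree), \textsc{MRG}, \textsc{Shuffle}, and the variant of \mingreedy that picks a neighbor of minimum degree; see \cite{Bes14,BP17} for these algorithms. It is incomparable with the vertex model: more information is free, but a node cannot be requested through the names of its neighbors.

\inlineheading{Contributions.}
For a standard Brownian motion $W$ put
\[
\Lambda=\int_0^\infty\ \sup_{s\ge t}\Big[W(t^{-1/2})-W(s^{-1/2})-(s-t)\Big]\,dt .
\]
This random variable is positive, has finite moments, and is not constant.

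We show that on random $r$-regular graphs and on $G(n,c/n)$ with $c>e$, the loss of \mingreedy satisfies $2L/n^{1/5}\to\kappa\Lambda$ in distribution and with all moments. Only the constant $\kappa$ depends on $r$ or $c$ (Theorem~\ref{thm:main}). For $c\le e$, optimal steps at degree-1 nodes already dispose of all but $o(n)$ nodes \cite{KS81}. Hence \mingreedy is asymptotically optimal for every $c$. For cubic graphs we close the gap left in \cite{FRS95}: the expected number of unmatched nodes is
\[ (\E\Lambda+o(1))\,(3n/16)^{1/5}. \]

We then show that on random regular graphs every node-first algorithm has $2L/n^{1/5}$ asymptotically at least $\kappa_0\Lambda$ in distribution, for an explicit $\kappa_0>0$. The same holds on $G(n,c/n)$ with $c>e$ if the algorithm starts by matching degree-1 nodes (Theorem~\ref{thm:lower}). So the exponent $\frac15$ is a barrier for the whole class, and \mingreedy attains it. For cubic graphs $\kappa=\kappa_0$.

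\inlineheading{Techniques.}
We follow the degree distribution by differential equations \cite{KS81,Wor95}. For \mingreedy they are discontinuous, because the minimum degree rises and falls. We do not solve them. We prove that the solution is unique and stays log-concave. The idea that log-concavity keeps degree-1 nodes rare is from \cite{BF11}.

The loss arises when about $n^{3/5}$ edges remain. There the \emph{fraction} of degree-1 nodes behaves like a reflected Brownian motion. The same scale, and a Brownian motion running against the same curve, appear in work of Budzinski, Contat and Curien on the critical Karp--Sipser core \cite{BCC22,BC24}.

The noise is caused by nodes of degree three. For the lower bound, a potential function shows that an algorithm cannot get rid of these nodes without creating many degree-1 nodes.

\inlineheading{Overview.}
Section~\ref{sec:process} develops estimates for all node-first algorithms. Section~\ref{sec:upper} analyzes \mingreedy, and Section~\ref{sec:lower} proves the lower bound.

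\section{The Pairing Process}\label{sec:process}

\inlineheading{The Input.}
Throughout, $G$ is a uniformly random $r$-regular graph on $n$ nodes with fixed $r\ge3$, or $G(n,c/n)$ with fixed $c>e$. The limiting degree distribution $(\pi_k)$ has generating function $f(x)=x^r$ or $f(x)=e^{c(x-1)}$, and mean $\mu=f'(1)$.

A \emph{leaf} is a node of current degree one. If we match leaves until none is left and discard isolated nodes, we obtain the \emph{core} of $G$. All algorithms below begin in this way, which is no restriction if $G$ is regular. Matching a leaf is always optimal. Hence
\begin{equation}\label{eq:loss}
2L=U-U^*,
\end{equation}
where $U$ counts the core nodes left unmatched by the algorithm and $U^*$ those missed by a maximum matching of the core. It is known that $U^*$ is bounded in probability. Indeed, random regular graphs are Hamiltonian with probability $1-o(1)$ \cite{RW94}. For $G(n,c/n)$ see \cite{FP04}, or combine Theorems 1.2 and 1.9 of \cite{GKSS23}. So we study $U$.

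An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. We write $\tO(x)$ for a term of absolute value at most $x(\ln n)^{O(1)}$. W.o.p.\ all degrees are at most $\ln n$ and, for each $k$, there are $\pi_kn+\tO(\sqrt n)$ nodes of degree $k$. We condition on such a degree sequence.

\inlineheading{Steps.}
Give each node as many half-edges as its degree and pair them uniformly at random. Then $G$ is this multigraph conditioned on being simple. We expose pairs only when they are needed.

In a step the algorithm selects and removes a node $u$. Each half-edge of $u$ is paired with a uniformly random other unpaired half-edge, whose node is \emph{hit}. One hit node is removed as the \emph{partner} of $u$, and its remaining half-edges are paired in the same way. \mingreedy takes the node hit first, and no partner if the first pair is a loop. Other algorithms are extended to multigraphs arbitrarily. A \emph{leaf step} is a step that selects a leaf.

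At a given time let $H$ be the number of unpaired half-edges, and let $n_k$ be the number of remaining nodes with $k$ of them. Put $q_k=kn_k/H$ and
\begin{gather*}
X=n_1,\qquad Y=q_1=X/H,\qquad S_j=\sum_k\binom kj n_k,\qquad p=\sum_{k\ge3}q_k,\\
\lambda=\sum_{k\ge3}(k-2)q_k,\qquad \nu=\sum_k(k-1)q_k=1-Y+\lambda,\\
\delta=1-(1+\lambda)(1-p)=\lambda p-(\lambda-p).
\end{gather*}
Comparing coefficients gives
\begin{equation}\label{eq:compare}
q_3,\ p,\ \lambda=\frac{3S_3-O(S_4)}H,\qquad \lambda-p=\frac{4S_4-O(S_5)}H,
\end{equation}
where the $O$-terms are non-negative.

An index $t$ refers to the start of step $t$, and from now on $\Delta$ denotes the change in one step. Expectations and variances of such changes are conditional on the past, including the selected node. The first time with $X=0$ is called $\tau$. We stop when $H<n^{1/10}$, which affects $U$ by at most $n^{1/10}$.

If $H\ge\sqrt n$ and $\nu=O(1)$, then the remaining multigraph is simple with probability
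\begin{equation}\label{eq:simple}
\exp(-\nu/2-\nu^2/4)+o(1),
\end{equation}
see \cite{McK85}. In particular, statements that hold w.o.p.\ carry over to $G$, and so do moment bounds up to a constant factor.

\subsection{Preparations}

We use Freedman's inequality \cite{Fre75}: a martingale with increments bounded by $\beta$ gains $x$, while its conditional variances sum to at most $v$, with probability at most $\exp(-x^2/(2v+2\beta x))$.

\begin{lemma}\label{lem:conc}
Suppose that each step (or each pairing) $i$ determines a random variable $\zeta_i$ with $|\zeta_i|\le\beta(H_i)$, where $\beta$ is deterministic and non-increasing. Then w.o.p., for all $s<t$,
\[
\sum_{s\le i<t}(\zeta_i-\E\zeta_i)=\tO\Big(\Big(\sum_{s\le i<t}\Var\zeta_i\Big)^{1/2}+\beta(H_t)\Big).
\]
If all $\zeta_i\ge0$, then also $\sum\zeta_i=(1+o(1))\sum\E\zeta_i+\tO(\beta(H_t))$.
\end{lemma}
\begin{proof}
Fix $s$ and a value $h$ for $H_t$, and stop when $H<h$. Apply Freedman's inequality with $v=2^l\beta(h)^2$ and $x=\sqrt v\ln^2n$. Take a union bound over $s$, $h$ and $0\le l\le O(\ln n)$. For the last claim use $\Var\zeta_i\le\beta(H_t)\E\zeta_i$.\qed
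\end{proof}

Suppose the selected node has degree $k$. In an \emph{ideal step} the hit nodes are treated as distinct, and their degrees are independent draws from $(q_j)$. If the partner has degree $d$, there are $J=k+d-1$ draws and $\Delta H=-2J$. A real step makes at most $2\ln n$ pairings, so it can be coupled to agree with an ideal step except with probability $\tO(1/H)$.

Call a step \emph{regular} if it is ideal and all draws have degree two. Its effect on $(n_j)$ depends only on $k$. In particular $\Delta H=-2(k+1)$, and $\Delta X$ equals $0$ for $k=1$ and $k$ for $k\ge2$.

\begin{lemma}\label{lem:step}
\begin{enumerate}[label=\alph*),noitemsep]
\item A step is irregular with probability $\tO(p+Y+1/H)$. Hence a function of $(n_j)$ that changes by at most $\beta$ has variance $\tO(\beta^2(p+Y+1/H))$.
\item $H^2\Var\Delta Y=(k+1)q_3+\tO(Y+p^2+(1+S_4)/H)$.
\item Up to errors $\tO(1/H)$, a leaf step isolates $\nu Y$ nodes in expectation, and
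\begin{gather*}
\E\Delta H=-2(1+\nu),\qquad \E\Delta X=-\delta+Yp-2(1+\nu)Y,\\
H\,\E\Delta Y=-\delta+Yp.
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) is a union bound. For the other parts note that
\[ H\Delta Y=\Delta X-Y\Delta H+\tO(1/H). \]

b) Suppose that one draw has degree three and all others have degree two. Then $\Delta X$ differs from its regular value by $+1$ if that draw is the partner, and by $-1$ otherwise. This event has probability $(k+1)q_3+\tO(p^2+Y)$. All other irregular outcomes together have probability $\tO(Y+p^2+(1+S_4)/H)$. The squared mean of the difference is also covered by the error term.

c) In an ideal leaf step the partner is a leaf with probability $Y$, and on average there are $\nu$ further draws. Each of them creates a leaf with probability $q_2=1-Y-p$ and isolates one with probability $Y$. So $\E\Delta X=-1-Y+\nu(1-p-2Y)$. Now substitute $\nu(1-p)=1-\delta-Y+Yp$.\qed
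\end{proof}

Nodes of higher degree disappear at a rate that no algorithm can slow down. Put
\[ g_j=n^{j/2-1}H^{-j/2},\qquad V_j=g_jS_j. \]
Whenever a node with $d$ unpaired half-edges is removed, add $g_j\binom dj$ to a counter $R_j$, which starts at zero.

\begin{lemma}\label{lem:high}
For $j\in\{3,4,5\}$, w.o.p.\ at all times
\[
V_j+R_j=V_j(0)+\tO(\sqrt{g_j}+g_j)\quad\text{and}\quad S_j=O(H^{j/2}n^{1-j/2})+\tO(1).
\]
\end{lemma}
\begin{proof}
A removal does not change $V_j+R_j$. A pairing multiplies $S_j$ in expectation by $1-j/(H-1)$, and multiplies $g_j$ by $(1-2/H)^{-j/2}$. So it changes $V_j$ by $\tO(g_j)$, with mean $O(V_j/H^2)=\tO(g_j/H)$ and variance $\tO(g_jV_j/H)$.

Let $V^*$ be the maximum of $V_j$ so far. By Lemma~\ref{lem:conc},
$V_j+R_j=V_j(0)+\tO(\sqrt{g_jV^*}+g_j)$.
Since $R_j\ge0$ and $V_j(0)=O(1)$, we get $V^*=O(1)+\tO(g_j)$. Both claims follow.\qed
\end{proof}

\subsection{The Critical Window}

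Let $\sigma$ be the first time with $H\le n^{0.61}$. Let $\sigma'$ be the first time from $\sigma$ on with $H\le n^{0.58}$ or $X>n^{1/4}$. The steps $\sigma\le t<\sigma'$ form the \emph{window}. It is \emph{complete} if $H_{\sigma'}\le n^{0.58}$. Define
\[
A_n=3V_3(\sigma),\qquad N_t=\sum_{\sigma\le i<t}(\Delta Y_i-\E\Delta Y_i),\qquad \xi_t=H_t\,n^{-3/5}.
\]

\begin{lemma}\label{lem:window}
W.o.p.\ the following holds throughout the window.
\begin{enumerate}[label=\alph*),noitemsep]
\item All but $\tO(n^{0.415})$ steps are regular leaf steps. In particular
$H_s-H_t=4(t-s)+\tO(n^{0.415})$.
\item Each of $q_3,p,\lambda$ equals $(A_n+o(1))\sqrt{H/n}$.
\item In leaf steps $\E\Delta Y=-\delta/H+o(1/n)$. In other steps $\E\Delta Y\ge0$.
\item $\sum_{\sigma\le i<t}\Var\Delta Y_i=(A_n+o(1))(nH_t)^{-1/2}+o(n^{-4/5})$.
\item The leaf steps isolate $(1+o(1))\sum Y_t+\tO(1)$ nodes, where the sum is over these steps.
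\end{enumerate}
\end{lemma}
\begin{proof}
In the window $Y\le n^{-0.33}$. By Lemma~\ref{lem:high} and \eqref{eq:compare} we have $S_4=O(n^{0.22})$ and $p,\lambda=O(n^{-0.195})$. Lemmas~\ref{lem:conc} and~\ref{lem:step} now give c) and e), and show that $\tO(n^{0.415})$ steps are irregular.

A non-leaf step has $\E\Delta X\ge1$. A leaf step has $\E\Delta X\ge-O(n^{-0.39}+n^{1/4}/H)$, and these bounds sum to $-\tO(n^{1/4})$. The fluctuations of $X$ are $\tO(n^{0.2075})$. Since $X\le n^{1/4}$, there are only $\tO(n^{1/4})$ non-leaf steps. This proves a).

The counter $R_3$ grows only when a non-leaf is selected or a partner had degree at least four. This happens $\tO(n^{1/4})$ times, and $g_3=O(n^{-0.37})$. Hence $V_3=V_3(\sigma)+o(1)$ by Lemma~\ref{lem:high}, and \eqref{eq:compare} yields b).

A leaf step therefore has $\Var\Delta Y=(2A_n+o(1))n^{-1/2}H^{-3/2}$. By a), we may sum the variances by integrating against $dH/4$. The exceptional steps cause an error $\tO(n^{-0.94})$, and the upper limit of integration contributes $O(n^{-0.805})$. This proves d).\qed
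\end{proof}

For $D>0$ we reflect $N$ with drift $-D/n$ at zero:
\[ \widehat Y_t(D)=\max_{\sigma\le s\le t}\big[N_t-N_s-D(t-s)/n\big]. \]
Its continuous counterpart is
\[
y_{A,D}(\xi)=\sup_{\xi'\ge\xi}\Big[W(A\xi^{-1/2})-W(A\xi'^{-1/2})-\frac D4(\xi'-\xi)\Big].
\]
For constants $A,D>0$, substitute $\xi=(4\sqrt A/D)^{4/5}\,t$. Brownian scaling gives
\begin{equation}\label{eq:scale}
\frac14\int_0^\infty y_{A,D}(\xi)\,d\xi\ \stackrel{d}{=}\ \Big(\frac{A^4}{16D^3}\Big)^{1/5}\Lambda .
\end{equation}

\begin{lemma}\label{lem:brown}
Run the algorithm on the simple graph $G$. Every sequence of values of $n$ has a subsequence along which the runs can be coupled as follows. Almost surely $A_n$ converges to a limit $A_\infty$, and there is a Brownian motion $W$, independent of $A_\infty$, such that
\[
n^{-1/5}\sum_{\substack{\text{leaf steps }t\\ \eta\le\xi_t\le1/\eta}}\widehat Y_t(D_n)\ \longrightarrow\ \frac14\int_\eta^{1/\eta}y_{A_\infty,D}(\xi)\,d\xi
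\]
for all $0<\eta<1$ and all $D_n\to D>0$, along those $n$ with a complete window.
\end{lemma}
\begin{proof}
Continue $N$ after $\sigma'$ by an independent random walk with steps $\pm1/n$. Let $W_n(v)$ be the value of $n^{2/5}N$ when its conditional variances first sum to at least $v$. The increments of $n^{2/5}N$ are $o(1)$. By the functional central limit theorem for martingales \cite{DR78}, $W_n$ converges in distribution to Brownian motion, uniformly on compact sets. This holds conditionally on any history up to $\sigma$.

We check that conditioning on simplicity does no harm. Let $P_t$ be the probability that the whole multigraph is simple, given the history up to $t$. If $X_\sigma>n^{1/4}$, then $\sigma'=\sigma$. Otherwise w.o.p.\ $\nu=1+o(1)$ at both times. By \eqref{eq:simple}, at either time $P_t$ is zero if a loop or parallel edge has been exposed, and $e^{-3/4}+o(1)$ if not. So w.o.p.\ $P_{\sigma'}\le P_\sigma+o(1)$. As $P$ is a bounded martingale, $\E|P_{\sigma'}-P_\sigma|\to0$. Thus, up to $o(1)$ in total variation, the conditioning changes the law of $(A_n,W_n)$ only by reweighting the history before $\sigma$.

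W.o.p.\ $A_n$ is bounded. Pass to a subsequence on which $(A_n,W_n)$ converges in distribution, and use Skorokhod's representation theorem. By Lemma~\ref{lem:window}d),
\[ n^{2/5}N_s=W(A_\infty\xi_s^{-1/2})+o(1)\qquad\text{uniformly for }\xi_s\ge\eta. \]
These values are bounded, so only bounded $\xi_s$ matter in the maximum defining $\widehat Y_t$. By Lemma~\ref{lem:window}a), $n^{2/5}\widehat Y_t(D_n)=y_{A_\infty,D}(\xi_t)+o(1)$ uniformly for $\eta\le\xi_t\le1/\eta$. The limit function is continuous, and by the same lemma the sum is, up to $o(1)$, a Riemann sum of mesh $4n^{-3/5}$.\qed
\end{proof}

\section{The Performance of \mingreedy}\label{sec:upper}

This section proves the following result.

\begin{theorem}\label{thm:main}
Let $G$ be a random $r$-regular graph with $r\ge3$, or $G(n,c/n)$ with $c>e$. There is a constant $\kappa>0$, depending only on $r$ or $c$, such that the loss of \mingreedy satisfies
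\[ 2L/n^{1/5}\ \longrightarrow\ \kappa\Lambda \]
in distribution and with all moments. The same holds for $U/n^{1/5}$. For cubic graphs $\kappa=(3/16)^{1/5}$.
\end{theorem}

\paragraph{Organization of the Proof.}
By Lemma~\ref{lem:step}c), leaves are pushed back at rate $\delta$. In Sections~\ref{sec:fluid} and~\ref{sec:unique} we show that $\delta$ stays positive and is eventually close to $DH/n$ for a constant $D$. In Section~\ref{sec:count} we deduce that only the window matters, and apply Lemma~\ref{lem:brown}.

\subsection{The Degree Distribution Stays Log-Concave}\label{sec:fluid}

Let $\theta n$ be the number of pairings made so far, and put $h=\mu-2\theta$. A \emph{fluid solution} on $[0,\mu/2)$ consists of Lipschitz functions $x_k\ge0$ with $x_k(0)=\pi_k$, and of selection rates $\gamma_k\ge0$, for $k\ge1$. With $\alpha=\sum_k\gamma_k$ we require, almost everywhere,
\begin{gather}
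x_k'=\frac{-kx_k+(1-\alpha)(k+1)x_{k+1}}h-\gamma_k,\qquad \sum_kkx_k=h,\label{eq:fluid}\\
\gamma_k=0\quad\text{wherever $x_j>0$ for some $j<k$.}\label{eq:prio}
\end{gather}
We also require $\sum_{k>K}(x_k(\theta)+\int_0^\theta\gamma_k)\le\sum_{k>K}\pi_k$ for all $K$. This tail bound justifies the termwise operations below.

These equations describe \mingreedy. In one pairing the expected change of $n_k$ is $-kn_k/(H-1)$, plus $(k+1)n_{k+1}/(H-1)$ unless it is the first pairing of its step. W.o.p.\ the accumulated deviations from these expectations are $\tO(\sqrt n)$ for all $k$. Take any sequence of runs with this property. The counts $n_k/n$ and the numbers of degree-$k$ selections divided by $n$ change by $O(1/n)$ per pairing. By the Arzel\`a--Ascoli theorem they converge locally uniformly along a subsequence. Every such limit is a fluid solution: there is one first pairing per selection, and the tail bound holds because degrees never increase.

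We define $q_k,\nu,\delta,V_j$ for a fluid solution as before, with $x_k,h,1$ in place of $n_k,H,n$. Multiply \eqref{eq:fluid} by $k$ and sum. As $h'=-2$, we get
\begin{equation}\label{eq:budget}
\sum_k(k+\nu)\gamma_k=1 .
\end{equation}

The following coordinates simplify the equations:
\[
b=\sqrt{h/\mu},\qquad a(\theta)=\int_0^\theta(1-\alpha)\frac bh,\qquad w_k=\frac{k!\,x_k}{b^k}.
\]
Since $b'=-b/h$, we have $(a+b)'=-\alpha b/h\le0$ and
\begin{equation}\label{eq:w}
w_k'=a'\,w_{k+1}-k!\,\gamma_k/b^k .
\end{equation}
For $\theta_0\le\theta$ this implies
\begin{equation}\label{eq:taylor}
w_k(\theta)\le\sum_{i\ge0}w_{k+i}(\theta_0)\frac{(a(\theta)-a(\theta_0))^i}{i!},
\end{equation}
with equality if $\gamma_l=0$ on $[\theta_0,\theta]$ for all $l\ge k$. To see this, differentiate the sum over $i\le m$ with respect to $\theta_0$. Apart from non-positive selection terms, it telescopes to $a'w_{k+m+1}(a(\theta)-a(\theta_0))^m/m!$. This tends to zero uniformly by the tail bound, because $a(\theta)-a(\theta_0)\le b(\theta_0)$. In particular $w_k\le f^{(k)}(a)\le f^{(k)}(1)$.

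\begin{lemma}\label{lem:shape}
In every fluid solution, at all times,
\begin{enumerate}[label=\alph*),noitemsep]
\item $w_k>0$ for some $k\ge3$,
\item the set $\{k\ge2:w_k>0\}$ is an interval,
\item $w_{k-1}w_{k+1}\le w_k^2$ for all $k\ge3$, and
\item $\nu q_2<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts a) to c) hold at time zero.

a) Suppose that $\sum_{k\ge3}kx_k$ first vanishes at $\theta_0$. Near $\theta_0$ we have $x_1+x_2>0$. By \eqref{eq:prio} and \eqref{eq:w}, every $w_k$ with $k\ge3$ is non-decreasing there, a contradiction. It follows that $\nu>0$, so $\alpha<1$ by \eqref{eq:budget}, and $a'>0$.

b) Let $w_j,w_l>0$ at a time $\theta>0$, where $l\ge j+2$. Near $\theta$ we have $w_{l-1}'=a'w_l>0$. Hence $w_{l-1}(\theta)>0$.

c) Fix a compact time interval starting at zero. By \eqref{eq:prio} and compactness, $\gamma_k$ vanishes on it for all large $k$. For these $k$ we have $w_k=f^{(k)}(a)$, which is log-concave in $k$. We proceed by downward induction and assume $w_kw_{k+2}\le w_{k+1}^2$.

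Consider a maximal interval on which $w_{k-1}w_{k+1}>w_k^2$, and let $\theta_0$ be its left end. On this interval $F=w_{k-1}-w_k^2/w_{k+1}$ is positive. As $w_{k-1}>0$, we have $\gamma_k=\gamma_{k+1}=0$. Thus \eqref{eq:w} gives
\[ F'\le a'w_k\Big(\frac{w_kw_{k+2}}{w_{k+1}^2}-1\Big)\le0 . \]
So $F$ has a positive limit at $\theta_0$, and $w_{k-1}(\theta_0)>0$. Since $\theta_0$ is not in the interval, this forces $w_{k+1}(\theta_0)=0$. By b), all $w_l$ with $l>k$ vanish at $\theta_0$. By \eqref{eq:taylor} they stay zero, a contradiction.

d) By c), $q_{k-1}q_{k+1}\le\frac{k-1}kq_k^2$ for $k\ge3$. Together with b), this makes every term of
\[ (1-q_1)^2-\nu q_2=\sum_{i,j\ge2}(q_iq_j-q_2q_{i+j-2}) \]
non-negative. The term $i=j=k$ is positive for $k$ as in a).\qed
\end{proof}

\begin{lemma}\label{lem:phase}
There is $\theta_1<\mu/2$ such that all fluid solutions agree on $[0,\theta_1]$ and have $x_1>0$ before $\theta_1$. From $\theta_1$ on we have $x_1=0$ and $\delta>0$, and $\sum_{k\ge2}\gamma_k>0$ almost everywhere.
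\end{lemma}
\begin{proof}
Wherever only leaves are selected, $\alpha=1/(1+\nu)$ and
\[ x_1'=-q_1+\alpha(\nu q_2-1)<0 . \]
Hence $x_1$ stays zero once it is zero, and from then on non-leaves are selected almost everywhere. If $x_1=0$, then $\delta=1-\nu q_2>0$. For regular graphs take $\theta_1=0$.

For $G(n,c/n)$ put $z=a+b$ and $\psi(z)=1-e^{c(z-1)}$. As long as $x_1>0$ we have $w_k=f^{(k)}(a)$ for $k\ge2$. So $\nu=ce^{c(z-1)}$ and $da/dz=-(1-\alpha)/\alpha=-\nu$. This gives
\[
a=\psi(z),\quad b=z-\psi(z),\quad x_1=h-b\big(f'(z)-f'(a)\big)=cb\,\big(z-\psi(\psi(z))\big),
\]
which determines the solution. If $x_1$ stayed positive, $z$ would decrease to the fixed point $z_0$ of $\psi$. But $y=-\psi'(z_0)$ solves $ye^y=c$, so $y>1$. Thus $z<\psi(\psi(z))$ just above $z_0$, a contradiction.\qed
\end{proof}

\subsection{Uniqueness and the Constant $\kappa$}\label{sec:unique}

\begin{lemma}\label{lem:unique}
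The fluid solution is unique.
\end{lemma}
\begin{proof}
Let two solutions agree up to $\theta_0\ge\theta_1$. It suffices to show that they agree slightly longer. We mark the second one by a tilde and use $a$ as the clock in both. This is possible since $\nu\ge1$, so that $\alpha\le\frac12$.

Pick $K\ge3$ with $w_K(\theta_0)>0$. For a short time $\gamma_k=0$ for $k>K$. By \eqref{eq:taylor}, each $w_k$ with $k>K$ is then the same function of $a$ in both solutions. Since $x_1=0$,
\begin{equation}\label{eq:b}
\mu=\sum_{k\ge2}\frac{w_kb^{k-2}}{(k-1)!},\qquad \nu=\frac1\mu\sum_{k\ge2}\frac{w_kb^{k-2}}{(k-2)!}.
\end{equation}
The first sum has a positive derivative in $b$, because $w_K>0$. So $b$ and $\nu$ are locally Lipschitz functions of $(a,w_2,\dots,w_K)$.

Write \eqref{eq:w} as $dw_k/da=w_{k+1}-\rho_k$ with $\rho_k\ge0$. Then \eqref{eq:budget} becomes
\[
\sum_{k\le K}\ell_k\rho_k=1,\qquad\text{where}\quad \ell_k=\frac{(k-1+\nu)\,b^{k-1}}{\mu\,k!}.
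\]
The $\ell_k$ are locally bounded away from zero. Hence the $\rho_k$ are bounded, and the $w_k$ and $\ell_k$ are Lipschitz in $a$. Put
\[
E_j=\sum_{k\le j}\ell_k(w_k-\tilde w_k),\qquad E=\sum_{j\le K}|E_j|.
\]
Then $w_k-\tilde w_k$ and $\ell_k-\tilde\ell_k$ are $O(E)$, and therefore
\[
\frac{dE_j}{da}=\sum_{k\le j}\tilde\ell_k\tilde\rho_k-\sum_{k\le j}\ell_k\rho_k+O(E).
\]
Both sums are at most $1$. If $E_j>0$, then $w_k>0$ for some $k\le j$, so the second sum equals $1$ by \eqref{eq:prio}. If $E_j<0$, then the first sum equals $1$. Thus $dE/da\le O(E)$ almost everywhere, and Gronwall's inequality gives $E=0$. So $b$, and with it $\theta$, is also the same function of $a$ in both solutions.\qed
\end{proof}

Let $\theta\to\mu/2$. Then $b\to0$, and $w_2\to\mu$ by \eqref{eq:b}. So eventually $x_2>0$, and $w_3,w_4$ are non-decreasing with finite limits $w_3^*,w_4^*$. By Lemma~\ref{lem:shape}, $w_3^*>0$ and $\mu w_4^*\le(w_3^*)^2$. We define
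\begin{gather*}
A=\lim3V_3=\frac{w_3^*}{2\mu^{3/2}},\qquad B=\lim4V_4=\frac{w_4^*}{6\mu^2},\\
D=A^2-B\ \ge\ \frac{A^2}3>0,\qquad \kappa=\Big(\frac{A^4}{16D^3}\Big)^{1/5}.
\end{gather*}

\paragraph{Cubic Graphs.}
For $r=3$, substitution shows that the fluid solution is
\[
x_1=0,\quad x_2=\tfrac32(b^2-b^3),\quad x_3=b^3,\quad \gamma_1=\tfrac14(2+b)(1-b),\quad\gamma_2=\tfrac14b^2,
\]
with $\gamma_3=0$. Thus $A=1/\sqrt3$, $B=0$ and $\kappa=(3/16)^{1/5}$.

\begin{lemma}\label{lem:drift}
W.o.p.\ \mingreedy reaches the core after $(\theta_1+o(1))n$ pairings, and at that time $n_k=\Omega(n)$ for some fixed $k\ge3$. From then on
\[ \delta\ge\Omega(H/n)-\tO(1/H). \]
Moreover $A_n=A+o(1)$, and in the window $\delta=(D+o(1))H/n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:unique}, w.o.p.\ the run follows the fluid solution up to $o(1)$ as long as $H\ge\varepsilon n$, for every fixed $\varepsilon>0$. In this range the claims follow from Lemmas~\ref{lem:shape} and~\ref{lem:phase}, since a non-leaf is selected only if $X=0$.

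Let $\varepsilon$ be small and $\sqrt n\le H\le\varepsilon n$. By Lemma~\ref{lem:high} we have $p<1$, so selected nodes have degree at most two. For $j\in\{3,4\}$ only partners contribute to $R_j$. Their expected contribution per step is
\[ O(g_jS_{j+1}/H)=O((nH)^{-1/2})+\tO(g_j/H). \]
So $R_j$ grows by $O(\sqrt\varepsilon)+\tO(g_j)$ in this range. Apply Lemma~\ref{lem:high} and let $\varepsilon\to0$. For $\sqrt n\le H=o(n)$ we obtain $3V_3=A+o(1)$ and $4V_4=B+o(1)+\tO(n/H^2)$. By \eqref{eq:compare}, $\delta=(D+o(1))H/n+\tO(1/H)$.

For $H<\sqrt n$ we have $H/n<1/H$, and $\delta\ge-4S_4/H\ge-\tO(1/H)$ suffices.\qed
\end{proof}

\subsection{Counting Unmatched Nodes}\label{sec:count}

\begin{lemma}\label{lem:leaves}
W.o.p.\ from time $\tau$ on, $X=\tO\big(\min\{\sqrt{n/H},\ n^{1/20}H^{1/4}\}\big)$.
\end{lemma}
\begin{proof}
Let $Z=XH^{-1/4}$, so that $\Delta Z=H^{-1/4}(\Delta X-Y\Delta H/4+\tO(1/H))$. By Lemmas~\ref{lem:step}, \ref{lem:high} and~\ref{lem:drift}, a leaf step has
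\begin{align*}
\E\Delta Z&\le-\Omega\big(H^{-1/4}(H/n+Y)\big)+\tO(H^{-5/4}),\\
\Var\Delta Z&=\tO\big(n^{-1/2}+YH^{-1/2}+H^{-3/2}\big).
\end{align*}
Given $t\ge\tau$, let $s\ge\tau$ be minimal such that $s,\dots,t-1$ are leaf steps. Then $X_s=\tO(1)$. Summing over these steps, put
\[
T=\sum_iH_i^{-1/4}(H_i/n+Y_i),\qquad v=\sum_i\big(n^{-1/2}+Y_iH_i^{-1/2}\big).
\]
Lemma~\ref{lem:conc} gives $Z_t\le-\Omega(T)+\tO(\sqrt v+H_t^{-1/4})$.

Let $z=n^{1/2}\max\{H_t,n^{3/5}\}^{-3/4}$. Then $H_t^{-1/4}=O(z)$, so the terms $Y_iH_i^{-1/2}$ sum to $O(zT)$. The terms $n^{-1/2}$ with $H_i\ge n^{3/5}$ sum to at most $zT$. Terms with $H_i<n^{3/5}$ exist only if $z=n^{1/20}$, and they sum to at most $n^{1/10}=z^2$. Hence $v=O(zT+z^2)$. Maximizing over $T$ gives $Z_t=\tO(z)$, which is the claim.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We work on the event that all statements proved w.o.p.\ hold. Its complement does not affect any moment, as $U\le n$.

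By Lemmas~\ref{lem:drift} and~\ref{lem:leaves}, $\tau\le\sigma$ and the window is complete. At time $\sigma$, and at all times from $\tau$ on outside the window, $X=\tO(n^{0.195})$. A step isolates $\tO((X+1)/H)$ nodes in expectation, so the steps outside the window contribute $\tO(n^{0.195})$ to $U$.

In the window, leaf steps have $\E\Delta Y=-(D+o(1))/n$ and other steps have $\E\Delta Y\ge0$. It follows that
\[
\widehat Y_t(D+o(1))\ \le\ Y_t\ \le\ \widehat Y_t(D-o(1))+\tO(n^{-0.415}).
\]
For the left inequality use $Y_t\ge Y_t-Y_s$. For the right one take the least $s\ge\sigma$ such that $s,\dots,t-1$ are leaf steps; then $Y_s=\tO(n^{-0.415})$. By Lemma~\ref{lem:window}e), $U$ lies between two quantities of the form
\begin{equation}\label{eq:U}
(1+o(1))\sum_{\text{leaf steps }t\text{ of the window}}\widehat Y_t(D\pm o(1))+o(n^{1/5}).
\end{equation}

We bound the moments of the summands. Fix $t=\sigma+i$ and put $\bar h=n^{0.61}-4i$. If $t$ is in the window, then $H_t\sim\bar h$. Selected nodes have degree at most two. So by Lemma~\ref{lem:step}b), each step of the window before $t$ has $\Var\Delta Y=O(v)$ with $v=n^{-1/2}\bar h^{-3/2}$.

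If $\widehat Y_t(D/2)>y$, then for some $l\ge0$ the martingale $N$ oscillates by $\Omega(2^ly)$ within the last $2^lny$ steps before $t$. Its increments are $\tO(n^{-0.58})=o(nv)$. By Freedman's inequality this has probability at most $2\exp(-\Omega(2^ly/(nv)))$. Summing over $l$, the $L^m$-norm of $\widehat Y_t(D/2)$ is $O(nv)$ for every fixed $m$.

Also $\widehat Y_t(D/2)\le2\max_{s\le t}|N_s|$, and the variances up to $t$ sum to $O((n\bar h)^{-1/2})$. A second use of Freedman's inequality gives
\[
\big\|\widehat Y_t(D/2)\big\|_m=O\big(\min\{n^{1/2}\bar h^{-3/2},\ (n\bar h)^{-1/4}\}\big).
\]
By Minkowski's inequality the sum in \eqref{eq:U} has norm $O(n^{1/5})$. Its terms with $\xi_t\notin[\eta,1/\eta]$ have total norm $O(\sqrt\eta\,n^{1/5})$.

Apply Lemma~\ref{lem:brown}, with $A_\infty=A$, to the other terms and let $\eta\to0$. By \eqref{eq:scale}, $U/n^{1/5}\to\kappa\Lambda$ in distribution. All moments are bounded, so they converge as well. Since $0\le2L\le U$, the claim for $L$ follows from \eqref{eq:loss}.\qed
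\end{proof}

The proof shows that $\Lambda$ has finite moments. Its integrand is almost surely positive at each $t$, so $\Lambda>0$. It is not constant, because $W$ follows an arbitrarily steep line on $[1,2]$ with positive probability.

\section{Inapproximability Results}\label{sec:lower}

\mingreedy uses little of what a node-first algorithm may know. A cleverer algorithm might postpone leaves, or try to remove all nodes of degree at least three. In the latter case only cycles would remain, and these are easy to match. We show that no such strategy improves the exponent.

\begin{theorem}\label{thm:lower}
Consider any node-first algorithm on a random $r$-regular graph with $r\ge3$. For every $x$ its loss satisfies
\[
\limsup_{n\to\infty}\Pr\big[2L\le xn^{1/5}\big]\le\Pr[\kappa_0\Lambda\le x],\qquad \kappa_0=\Big(\frac{r}{4(r-1)^2(r-2)^2}\Big)^{1/5}.
\]
In particular $\E[2L]\ge(\kappa_0\E\Lambda-o(1))\,n^{1/5}$. For $r=3$ we have $\kappa_0=(3/16)^{1/5}$, which \mingreedy attains.

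The same bounds hold with $\kappa_0=(4c^3)^{-1/5}$ on $G(n,c/n)$ with $c>e$, for algorithms that select leaves until the core is reached.
\end{theorem}

We first show that an algorithm cannot afford many leaves. Call a run \emph{tame} if the window is complete and $Y\le\frac1{12}$ at all times from $\tau$ on with $H\ge n^{0.57}$. Up to time $\tau$ the counts $(n_k)$ evolve as for \mingreedy, so the first sentence of Lemma~\ref{lem:drift} applies.

\begin{lemma}\label{lem:tame}
W.o.p.\ the run is tame or $U\ge n^{0.24}$.
\end{lemma}
\begin{proof}
If $Y\le\frac1{10}$, then an ideal step isolates a node with probability $\Omega(Y)$. To see this, let the selected node have degree $k$. If $kY\le1$, then with constant probability no neighbor is a leaf, and the next draw is a leaf with probability $Y$. If $kY>1$, then with constant probability two neighbors are leaves, and only one of them can be the partner.

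Suppose that $Y$ exceeds $\frac1{12}$ for the first time after $\tau$ while $H\ge n^{0.57}$. It changes by $\tO(1/H)$ per step, so it stays in $[\frac1{20},\frac1{10}]$ for $\sqrt n$ steps. By Lemma~\ref{lem:conc}, $U=\Omega(\sqrt n)$.

Suppose that this does not happen, but the window is incomplete. Then $X_{\sigma'}>n^{1/4}$. Put $\bar h=H_{\sigma'}$. For $t\ge\sigma'$ with $H_t\ge\bar h/2$, let $s\le t$ be the last time with $X_s>n^{1/4}$. As in Lemma~\ref{lem:window}, the steps strictly between $s$ and $t$ have $\E\Delta Y\ge-O(1/n)$ and $\Var\Delta Y=\tO(n^{-0.195}/\bar h^2)$. Hence
\[ Y_t\ge Y_s-\tO(n^{0.22})/\bar h\ge n^{1/4}/(2\bar h). \]
There are $\Omega(\bar h/\ln n)$ such steps $t$. They isolate $\Omega(n^{1/4}/\ln n)$ nodes.\qed
\end{proof}

It remains to show that degree-3 nodes survive until the window. The reason is that removing them early creates leaves. We therefore count both kinds of nodes in one potential:
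\[ \Psi=X+Q,\qquad Q=\sum_{k\ge3}3^{3-k}n_k . \]

\begin{lemma}\label{lem:potential}
W.o.p., if the run is tame, then $A_n=\Omega(1)$.
\end{lemma}
\begin{proof}
Consider a step between $\tau$ and $\sigma$ with $Y\le\frac1{12}$ in which the bounds of Lemma~\ref{lem:high} hold. Let the selected node have degree $k$. We claim that an ideal step with $J$ draws satisfies
\begin{equation}\label{eq:pot}
\E\Delta\Psi\ge-(3+O(\lambda))\,\frac{\Psi}{H}\,\E J .
\end{equation}

\textbf{Case 1:} $\lambda>\frac1{12}$. Since $S_3=O(H)$, we have $\sum_dd^2q_d=O(1)$. So degrees between three and some constant carry a constant share of the half-edges, and $Q=\Omega(H)$. As $\Delta\Psi\ge-(J+1)\ge-2J$, the claim holds.

\textbf{Case 2:} $\lambda\le\frac1{12}$ and $k\ge2$. Here $q_2\ge\frac56$. A draw of degree two raises $\Psi$ by one, unless it is the partner. Any other draw lowers $\Psi$ by at most one. Removing the selected node costs nothing if $k=2$, and at most one otherwise. The number $J\ge k$ is a stopping time, whichever partner is chosen. By Wald's identity,
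\[
\E\Delta\Psi\ge(2q_2-1)\E J-1-\mathbf 1_{k\ge3}\ge\tfrac23k-1-\mathbf 1_{k\ge3}\ge0 .
\]

\textbf{Case 3:} $\lambda\le\frac1{12}$ and $k=1$. Here $\E J=1+\nu$ and $\nu\ge\frac12$. From $\lambda-p\ge p-q_3$ we get $\delta\le\lambda q_3$. So $\E\Delta X\ge-\lambda q_3-2(1+\nu)Y$. A node of degree $d\ge4$ triples its weight when it loses an edge. Therefore
\[
\E\Delta Q=-(1+\nu)q_3+(2\nu-1)\sum_{d\ge4}3^{3-d}q_d\ge-(1+\nu)q_3 .
\]
Since $q_3\le3Q/H$, claim \eqref{eq:pot} follows.

\smallskip
Now put $\Gamma=\Psi g_3\exp(-K\sqrt{H/n})$ for a constant $K$. Then
\[
\Delta\Gamma=g_3e^{-K\sqrt{H/n}}\Big(\Delta\Psi+\big(3+K\sqrt{H/n}\big)\frac{\Psi J}H+\tO(1/H)\Big).
\]
We have $\lambda=O(\sqrt{H/n})$. For large $K$, \eqref{eq:pot} thus gives $\E\Delta\Gamma\ge-\tO(g_3/H)$ for the real step.

By Lemma~\ref{lem:drift}, $\Gamma_\tau\ge\varepsilon$ for a constant $\varepsilon>0$. Let $s\le\sigma$ be the last time with $\Gamma_s\ge\varepsilon$. After $s$ we have $Y\le\Psi/H=O(\sqrt{H/n})$, so $\Var\Delta\Gamma=\tO(g_3/H)$ by Lemma~\ref{lem:step}a). Lemma~\ref{lem:conc} yields $\Gamma_\sigma\ge\varepsilon-\tO(\sqrt{g_3})=\varepsilon-o(1)$. In a tame run $g_3X=o(1)$ at time $\sigma$. As $S_3\ge Q$, we conclude that $V_3(\sigma)\ge\varepsilon-o(1)$.\qed
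\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:high}, w.o.p.\ $A_n\le A_0+o(1)$, where
\[ A_0=\lim3V_3(0)=\frac{f'''(1)}{2\mu^{3/2}}. \]
In both models $\kappa_0=(16A_0^2)^{-1/5}$.

In the window $\delta\le\lambda p=(A_n^2+o(1))H/n$. By Lemma~\ref{lem:window}c), every step there has $\E\Delta Y\ge-(A_n^2+o(1))/n$, whatever the algorithm does. Hence $Y_t\ge\widehat Y_t(A_n^2+o(1))$.

Take a subsequence along which $\Pr[U\le xn^{1/5}]$ tends to its limit superior, and apply Lemma~\ref{lem:brown}. Suppose that in the coupling $U\le xn^{1/5}$ for infinitely many $n$. By Lemmas~\ref{lem:tame} and~\ref{lem:potential}, almost surely these runs are eventually tame and $0<A_\infty\le A_0$. Lemma~\ref{lem:window}e) and Lemma~\ref{lem:brown}, with $\eta\to0$, then give
\[ \frac14\int_0^\infty y_{A_\infty,A_\infty^2}(\xi)\,d\xi\le x . \]
By \eqref{eq:scale}, given $A_\infty$ the left side is distributed as $(16A_\infty^2)^{-1/5}\Lambda$, which is at least $\kappa_0\Lambda$. By Fatou's lemma, $\limsup\Pr[U\le xn^{1/5}]\le\Pr[\kappa_0\Lambda\le x]$.

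By \eqref{eq:loss} and right continuity in $x$, the same bound holds for $2L$. Integrating over $x$ gives the bound on the expectation.\qed
\end{proof}

\section{Conclusion}

On random regular graphs and on $G(n,c/n)$ with $c>e$, \mingreedy loses $\Theta(n^{1/5})$ edges. Up to scaling, the limit law is the same for all $r$ and $c$. On random regular graphs no node-first algorithm improves the exponent, and on random cubic graphs none improves the constant. This is an average case counterpart of the worst case optimality proved in \cite{Bes14}.

\inlineheading{Open Questions.}
Theorem~\ref{thm:lower} does not cover all adaptive priority algorithms in the vertex model. These also learn which adjacency lists are absent, so the remaining graph is no longer uniform given its degrees. Does the barrier hold for them?

We have not determined the best constant of a node-first algorithm for $r\ge4$. What is it?

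What is the limit law of the loss of \mingreedy at the critical density $c=e$?

\end{document}
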